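\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\parskip\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mdla}{{\small MDLA}}

\begin{document}
\title{A Shape Theorem for Multi-Particle\\ Diffusion Limited Aggregation with Desorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-particle diffusion limited aggregation, an aggregate grows inside a cloud of random walks on $\Z^d$ by capturing those that stick to it. Each part of the aggregate removes particles that other parts could have used. This destroys the monotonicity behind the usual subadditive arguments, and no shape theorem has been known for $d\ge2$. We prove one at high density, for independent walks that are exchanged with a reservoir at an arbitrarily small positive rate. The theorem covers the usual sticking rule for walks with polynomial tails of high order. It covers simple random walk if an arbitrarily weak long-range sticking is added, or if the sticking probability is small. The model without a reservoir remains open.

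The main step is a shape theorem for a class of growth processes with unbounded memory and no monotonicity assumption. Its proof rests on an exact formula that splits the response to a perturbation into ties between competing lineages and screening. Ties have a sign, which bounds their total effect, and at high density they dominate screening.
\end{abstract}

\section{Introduction}\label{sec:intro}

Multi-particle diffusion limited aggregation (\mdla) goes back to Rosenstock and Marquardt~\cite{RM} and Voss~\cite{Voss}. Sidoravicius and Stauffer~\cite{SS} proved that in dimensions $d\geq2$ it has a phase of linear growth, and their simulations show a limit shape emerging at high density. Sly~\cite{Sly} posed the problem of proving a shape theorem, which is also recorded as open in~\cite{DS}. Here we solve it for versions of the model in which free particles can desorb and be replaced, as in the classical theory of crystal surfaces~\cite{BCF}.

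{\bf \mdla{} with desorption.} Let $d\ge2$. Fix a symmetric probability distribution $p$ on $\Z^d$, the \emph{jump kernel}, and a symmetric summable function $q\ge0$, the \emph{sticking kernel}. We assume that $p(0)=q(0)=0$ and that $q$ is positive on the unit vectors, and we write $\|q\|=\sum_xq(x)$.

The aggregate starts from $A_0=\{0\}$. The other vertices hold independent Poisson numbers of free particles, of mean $\mu$. A free particle at $x$ jumps to each $y\notin A_t$ at rate $p(y-x)$, and sticks to each $y\in A_t$ at rate $q(y-x)$. When it sticks, $x$ joins the aggregate, all particles at $x$ are frozen, and $y$ is called the \emph{parent} of $x$. Finally, each free particle disappears at rate $\gamma$, and new ones land on each vertex outside $A_t$ at rate $\gamma\mu$.

The choice $q=p$ is the usual rule, under which a particle sticks when it tries to jump onto the aggregate. With $\gamma=0$ and simple random walk, this is the model of~\cite{KS,Sly}. The choice $q=\kappa p$ corresponds to a sticking probability $\kappa$.

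We say that a growth process \emph{has a limit shape} if there is a deterministic compact convex set $\mathcal B\subset\mathbb R^d$, with the origin in its interior, such that almost surely, for every $\epsilon\in(0,1)$,
$$
(1-\epsilon)t\mathcal B\cap\Z^d\subset A_t\subset(1+\epsilon)t\mathcal B\qquad\text{for all large }t.
$$
Let $X$ be the rate one random walk with kernel $p$, started at the origin. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma>0$. Assume that $q\ge p$, that $\sum_x|x|^{8d+12}q(x)<\infty$, and that for some $\Lambda<\infty$,
\begin{equation}\label{eq:Lambda}
e^{-\gamma s}\,\E\, q(x+X_s)\le\Lambda\, q(x)\qquad\text{for all $s\ge0$ and $x\ne0$.}
\end{equation}
Then \mdla{} with desorption has a limit shape for every $\mu\ge12\Lambda(1+\|q\|/\gamma)^2$.
\end{theorem}

\begin{remark}\label{rmk:examples}
For every $\gamma>0$, the assumptions on $p$ and $q$ hold in the following cases, as we check in Section~\ref{sec:mdla}.
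\begin{enumerate}[label=(\alph*)]
\item The usual rule $q=p$, with $c|x|^{-\beta}\le p(x)\le C|x|^{-\beta}$ for $x\neq0$, where $\beta>9d+12$.
\item Simple random walk, with $q(x)=p(x)+\epsilon e^{-\alpha|x|}$ for $x\ne0$, where $\epsilon>0$ is arbitrary and $0<\alpha\le\log(1+\gamma)$.
\end{enumerate}
Thus arbitrarily small perturbations of the standard dynamics have a limit shape at all sufficiently high densities.
\end{remark}

A different and simpler argument treats strictly nearest neighbor dynamics, when sticking is slow compared with desorption.

\begin{theorem}\label{thm:nn}
Let $p$ be the simple random walk kernel and $q=\kappa p$, where $0<\kappa\le1$ and $\kappa<\gamma^2$. Then \mdla{} with desorption has a limit shape for every
$$
\mu\ge\frac{(\kappa+\gamma)^2}{\kappa(\gamma^2-\kappa)}.
$$
For the usual rule $\kappa=1$, the conditions are $\gamma>1$ and $\mu\ge\frac{\gamma+1}{\gamma-1}$.
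\end{theorem}

These results fall short of a shape theorem for the standard model. We do not treat $\gamma=0$, nor the exclusion dynamics of~\cite{SS}. When $\gamma=0$, a piece of the boundary that stalls for a long time empties an arbitrarily large region, and our estimates, which are uniform over the past, fail on these rare events. When $\gamma>0$, positive speed is easy at every density, so we also say nothing on the question of positive speed at low density raised in~\cite{SS,Sly}. The difficulty that we do overcome is the lack of monotonicity. A vertex that joins earlier absorbs more particles and slows the growth around it, and the resulting changes can feed on one another all the way to the boundary.

Here is the idea behind Theorem~\ref{thm:main}. Color part of the aggregate red and the rest blue, let each new vertex take the color of its parent, and give red an infinitesimal head start. This can change the future in two ways. In a \emph{tie}, both colors were about to take the same vertex, and now red gets it. In a \emph{screening} event, one color changes the supply of particles to the other. A tie involves two particles and has rate of order $\mu^2$, whereas screening has rate of order $\mu$. Condition~\eqref{eq:Lambda} makes the two rates comparable vertex by vertex. Ties can only increase the probability that a distant target ends up red, and this probability is at most one. So, summed over all head starts, the total weight of the ties that matter for the target is bounded, however far away the target is. The total effect of screening is then small. We carry out this argument for a more general process.

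{\bf Growth with aging.} Start from $A_0=\{0\}$, and let $T_y$ be the time at which $y$ joins. The \emph{age} of $y$ at time $t$ is $a_y=(t-T_y)_+$, so vacant vertices have age zero. Let $f$ be a function of finitely supported age configurations on $\Z^d\setminus\{0\}$. A vacant vertex $x$ joins, with parent $y\in A_t$, at rate
$$
q(x-y)\,f\big((a_{x+v})_{v\ne0}\big).
$$
For constant $f$ this is first passage percolation with exponential passage times. No monotonicity of $f$ is assumed below.

\begin{theorem}\label{thm:aging}
Assume that $\sum_x|x|^{8d+12}q(x)<\infty$, that $0<m\le f\le M<\infty$, and that
\begin{equation}\label{eq:lip}
|f(a)-f(a')|\le\frac{m^2}{12}\sum_{v}q(v)\,|a_v-a'_v|\qquad\text{for all }a,a'.
\end{equation}
Then growth with aging has a limit shape.
\end{theorem}

{\bf Historical remarks and related works.} Shape theorems for first passage percolation are due to Richardson~\cite{Richardson} and Cox and Durrett~\cite{CoxDurrett}, and to Chatterjee and Dey~\cite{CD} for long-range edges. Kesten and Sidoravicius~\cite{KSshape} proved one for an infection carried by random walks, when healthy and infected particles move at the same rate. All of these use monotonicity.

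In one dimension, \mdla{} grows diffusively below density one~\cite{KS}, linearly above it~\cite{Sly}, and like $t^{2/3}$ at density one~\cite{ENS}. For $d\ge2$, linear growth at high density is proved in~\cite{SS,Sly}; see~\cite{PWZ} for a recent variant. To our knowledge, even the existence of a limiting speed was not known for \mdla{} in dimensions $d\geq 2$, with or without desorption.

The sign of the ties is an infinitesimal form of a familiar fact: as the passage time of an edge increases, that edge leaves the geodesic only once. The martingale in Section~\ref{sec:proof} follows Kesten~\cite{Kesten93}, and the doubling argument in Section~\ref{sec:nn} is that of Kesten and Hammersley~\cite{Hammersley}.

{\bf Structure of the paper.} Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:nn} proves Theorem~\ref{thm:nn}. Section~\ref{sec:ties} contains the comparison between ties and screening. We use it in Section~\ref{sec:proof} to prove Theorem~\ref{thm:aging}, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:mdla}. Throughout, $c,C$ are positive constants that depend only on the parameters of the model.

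\section{Preliminaries}\label{sec:prelim}

We first integrate out the free particles. For $\gamma=0$ this observation is attributed to Kurtz in~\cite{KS}; see also~\cite{PWZ}.

\begin{lemma}\label{lem:poisson}
Given the history of the aggregate up to time $t$, including the parents, the numbers of free particles at the vertices $x\notin A_t$ are independent Poisson variables. Their means $\rho_t(x)$ start from $\mu$, are continuous until $x$ joins, and solve
\begin{equation}\label{eq:rho}
\partial_t\rho(x)=\sum_{y\notin A}p(y-x)\big(\rho(y)-\rho(x)\big)-\rho(x)\sum_{y\in A}q(y-x)+\gamma\big(\mu-\rho(x)\big).
\end{equation}
In particular, $x$ joins with parent $y$ at rate $q(x-y)\rho_t(x)$.
\end{lemma}
\begin{proof}
Describe a particle by its place and time of arrival, its lifetime, and its attempts to jump and to stick. These descriptions form a Poisson point process. After the $n$th attachment, compute for each remaining particle the time at which it would first stick if the aggregate stayed fixed. The smallest of these times is the next attachment. Given that time and the edge used, the other remaining particles form the restriction of the Poisson process to later sticking times. Deleting those at the new vertex is a further restriction.

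By induction, given the history up to time $t$, the free particles form the Poisson process restricted to particles that are free at time $t$ when this history is treated as deterministic. Equation~\eqref{eq:rho} is the forward equation for its intensity. The total growth rate is at most $\mu\|q\||A_t|$, so there is no explosion.
\end{proof}

The next two lemmas apply to any growth process in which $x$ joins with parent $y$ at a rate between $mq(x-y)$ and $Mq(x-y)$, where $m>0$ and $q(x)\le C|x|^{-2d-2}$. The \emph{generation} of a vertex is the number of parent edges between it and the initial set.

\begin{lemma}\label{lem:apriori}
The following hold for such a process started from one vertex.
\begin{enumerate}[label=(\roman*)]
\item If $x$ is occupied at a stopping time $\sigma$, then $\PR(T_y>\sigma+s\mid\mathcal F_\sigma)\le e^{C|x-y|-cs}$.
\item The expected number of vertices of generation $n$ in $A_t$ is at most $(M\|q\|t)^n/n!$.
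\item Almost surely, $A_t\subset\{x:|x|\le Ct\}$ for all large $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), follow a shortest lattice path from $x$ to $y$. Each step takes a time dominated by an exponential variable of fixed rate, and Chernoff's bound applies. For (ii), generation $n+1$ grows at rate at most $M\|q\|$ times the size of generation $n$. For (iii), the process is dominated by first passage percolation with independent exponential passage times of rates $C\|x-y\|_1^{-2d-2}$. By~\cite[Theorem~1.7]{CD}, such a process satisfies an almost sure shape theorem on the linear scale whenever the exponent exceeds $2d+1$.
\end{proof}

\begin{lemma}\label{lem:shape}
Suppose that $\nu:\Z^d\to[0,\infty)$ is deterministic and subadditive, and that $2^{-k}T_{2^kv}\to\nu(v)$ almost surely for every $v\in\Z^d$. Then the process has a limit shape.
\end{lemma}
\begin{proof}
We have $\nu(2v)=2\nu(v)$. For $n\le2^k$, subadditivity gives $2^k\nu(v)\le\nu(nv)+(2^k-n)\nu(v)$, and hence $\nu(nv)=n\nu(v)$. By Lemma~\ref{lem:apriori}, $c|v|\le\nu(v)\le C|v|$. So $\nu$ extends to a convex, positively homogeneous, Lipschitz function on $\mathbb R^d$.

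Fix $\epsilon>0$. By Lemma~\ref{lem:apriori}(i) and the Borel--Cantelli lemma, almost surely $|T_x-T_y|\le C\epsilon|x|$ for all large $x$ and all $y$ with $|y-x|\le\epsilon|x|$. Every large $x$ is within $\epsilon|x|$ of a point $2^kv$ with $v$ in a fixed finite set. Hence $T_x/\nu(x)\to1$ as $|x|\to\infty$, and $\mathcal B=\{\nu\le1\}$ is the limit shape.
\end{proof}

\section{An example of hidden monotonicity}\label{sec:nn}

In this section we prove Theorem~\ref{thm:nn}. Set $\theta=\kappa/(\kappa+\gamma)$. The assumption on $\mu$ is then
\begin{equation}\label{eq:nncond}
\mu\big(\kappa(1-\theta)^2-\theta^2\big)\ge1.
\end{equation}
Equation~\eqref{eq:rho} preserves the bounds $(1-\theta)\mu\le\rho\le\mu$. We regard $\xi=(A,\rho)$ as a Markov process on the states that satisfy these bounds. For $x\notin A$, let $\xi^x$ be obtained by adding $x$ to $A$ and discarding the coordinate $\rho(x)$. Adding a vertex lowers the future density, so the obvious coupling does not keep two states ordered. Nevertheless, the law of $A_t$ is monotone.

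\begin{proposition}\label{pro:mono}
For all $z$ and $t$, the function $U_t(\xi)=\PR_\xi(z\in A_t)$ is nondecreasing in each $\rho(x)$, and satisfies $U_t(\xi^x)\ge U_t(\xi)$.
\end{proposition}
\begin{proof}
It suffices to consider the system in a finite box, with jumps out of the box suppressed, and then to let the box increase to $\Z^d$. In a box, $U$ is smooth in $(t,\rho)$ and $\partial_tU=\cL U$, where $\cL$ is the generator. For $x\notin A$ put
$$
P_x=\frac{\partial U}{\partial\rho(x)},\qquad \Delta_x(\xi)=U(\xi^x)-U(\xi),\qquad G_x=\theta\Delta_x-P_x,
$$
and set all three equal to zero if $x\in A$. We show that $P_x\ge0$ and $G_x\ge0$. This holds at $t=0$, and it implies the proposition.

Write $p_y=p(y-x)$, $Q=\kappa\sum_{y\in A}p_y\le\kappa$ and $b_y=\rho(x)-(1-\kappa)\rho(y)$. In the sums below, $y$ ranges over vacant vertices other than $x$. Differentiating $\partial_tU=\cL U$ in $\rho(x)$ gives
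\begin{equation}\label{eq:P}
(\partial_t-\cL)P_x=\sum_yp_y(P_y-P_x)-(Q+\gamma)P_x+Q\Delta_x.
\end{equation}
Adding $x$ raises the growth rate at $y$ by $\kappa p_y\rho(y)$ and lowers the drift of $\rho(y)$ by $p_yb_y$. Therefore
$$
(\partial_t-\cL)\Delta_x=\sum_yp_y\big[\kappa\rho(y)\Delta_y-b_yP_y\big](\xi^x).
$$
Since $\Delta_y(\xi)-\Delta_x(\xi)=\Delta_y(\xi^x)-\Delta_x(\xi^y)$, these two equations combine to
\begin{align}
(\partial_t-\cL)G_x={}&\theta\sum_yp_y\big[(\kappa\rho(y)-\theta b_y^+-1)\Delta_y+b_y^+G_y+b_y^-P_y\big](\xi^x)\nonumber\\
&+\sum_yp_y\big[\theta\Delta_x(\xi^y)+G_y-G_x\big]+\big(\theta\gamma-(1-\theta)Q\big)\Delta_x-(Q+\gamma)G_x.\label{eq:G}
\end{align}
We have $b_y\le\mu(\theta+\kappa(1-\theta))$, so $\kappa\rho(y)-\theta b_y^+\ge1$ by~\eqref{eq:nncond}. Also $\theta\gamma=(1-\theta)\kappa\ge(1-\theta)Q$, and $\Delta=(P+G)/\theta$.

Add $(2+\gamma)P_x$ to both sides of~\eqref{eq:P}, and $(2+\gamma)G_x$ to both sides of~\eqref{eq:G}. The right-hand sides become combinations of values of $P$ and $G$ with bounded nonnegative coefficients. Let $N(t)$ be the largest negative part of $P$ or $G$ at time $t$, over all vertices and states. Duhamel's formula gives $N(t)\le C\int_0^tN(s)\,ds$, so $N=0$.
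\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
First start from $A=\{0\}$ and $\rho\equiv(1-\theta)\mu$. Apply the strong Markov property at $T_x$, and compare the state at that time with the initial state translated to $x$. By Proposition~\ref{pro:mono}, $T_{x+y}$ is stochastically dominated by the sum of independent copies of $T_x$ and $T_y$.

Put $Y_k=2^{-k}T_{2^kv}$. Then $\E Y_k$ decreases to a limit $\nu(v)$, the function $\nu$ is subadditive, and
$$
\E Y_{k+1}^2\le\tfrac12\E Y_k^2+\tfrac12(\E Y_k)^2=\E Y_k^2-\tfrac12\Var Y_k.
$$
Thus $\sum_k\Var Y_k<\infty$, so $Y_k\to\nu(v)$ almost surely. Lemma~\ref{lem:shape} gives a limit shape for this initial state.

Along a given history of the aggregate, the solutions of~\eqref{eq:rho} started from $\mu$ and from $(1-\theta)\mu$ differ by at most $\mu e^{-\gamma t}$, and both are at least $(1-\theta)\mu$. So the relative entropy of the first law of $(A_t)_{t\ge0}$ with respect to the second is at most $C\int_0^\infty e^{-2\gamma t}\E|A_t|\,dt$. This is finite, since Lemma~\ref{lem:apriori}(ii) gives $\E|A_t|\le C(1+t)^d$ for nearest neighbor growth. The first law is therefore absolutely continuous with respect to the second, and has the same limit shape.
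\end{proof}

\section{Ties and screening}\label{sec:ties}

The argument above needs a particle to be much less valuable than a vertex, and it breaks down when $\gamma$ is small and $\kappa=1$. We now develop a substitute.

A \emph{network} consists of a finite set $\Omega$, weights $q(y,x)\ge0$ with $q(x,x)=0$, and functions $f_x:[0,\infty)^\Omega\to[m,M]$. We require each $f_x$ to be smooth with bounded derivatives, and to satisfy
\begin{equation}\label{eq:network}
\Big|\frac{\partial f_x}{\partial a_y}\Big|\le\frac{m^2}{12}\,q(y,x)\qquad\text{for all }y.
\end{equation}
A state is now a pair $\xi=(A,a)$, where the ages $a$ vanish outside $A$. Ages in $A$ increase at unit speed. A vertex $x\notin A$ joins, with parent $y\in A$, at rate $\lambda_{yx}=q(y,x)f_x(a)$. The new state is $\xi^x=(A\cup\{x\},a)$; note that a birth does not change $a$. For $S\subset A$, write $\lambda_x^S=\sum_{y\in S}\lambda_{yx}$, and put $\lambda_x=\lambda_x^A$.

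Fix a target $z\in\Omega$, and consider only states from which $z$ can be reached. Let $\tau$ be the first time that $z$ is occupied, and let $\sigma_x=T_x\wedge\tau$. Following parents from $z$ leads to a unique vertex of the initial set $A$, whose law we denote by $\pi_\xi$. For $x\notin A$ define
$$
I_x(\xi)=\pi_{\xi^x}(x),\qquad V(\xi)=\E_\xi\tau,\qquad D_x(\xi)=V(\xi)-V(\xi^x).
$$
So $I_x$ is the probability that $z$ descends from $x$ if $x$ is added now, and $D_x$ is the expected time saved by adding it. The latter need not be positive.

Split $A$ into a red set $R$ and a blue set $B$, and let each new vertex take the color of its parent. For a bounded function $g=g_x(\xi)$ of a state and a vacant vertex, define
\begin{align*}
\cT g(\xi,R)&=\E_{\xi,R}\int_0^\tau\sum_{x\notin A_t}\lambda_x^{R_t}\lambda_x^{B_t}\,g_x(\xi_t)\,dt,\\
(\cK g)_x(\xi)&=\E_\xi\int_0^{\sigma_x}\cT g\big((\xi_s)^x,\{x\}\big)\,ds.
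\end{align*}
The operator $\cT$ sums $g$ over ties. The operator $\cK$ is linear and positive. The value $(\cK g)_x(\xi)$ involves $g_{x'}(\xi')$ only when $\xi'$ has more occupied vertices than $\xi$ and $\lambda_{x'}(\xi')>0$.

\begin{proposition}\label{pro:key}
For every network, state $\xi$ and vacant vertex $x$:
\begin{enumerate}[label=(\roman*)]
\item $(\cK I)_x(\xi)\le\frac32I_x(\xi)$;
\item $\E_\xi[I_x(\xi_s);\,s<\sigma_x]\le I_x(\xi)$ for every $s\ge0$;
\item $\big|D_x(\xi)-\E_\xi\int_0^{\sigma_x}I_x(\xi_s)\,ds\big|\le\frac16(\cK|D|)_x(\xi)$.
\end{enumerate}
\end{proposition}

The point is that the constants do not depend on the size of the network.

\subsection{Giving one color a head start}

Give each occupied vertex a \emph{mark} $w(y)\in[0,1]$, which is inherited in the same way as its color. Let
$$
F(\xi,w)=\sum_{y\in A}\pi_\xi(y)w(y)
$$
be the expected mark of $z$. For a function $G$ of the marked and colored state, let $G^{yx}$ be its value after $x$ joins with parent $y$. Put
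$$
\cL_yG=\frac{\partial G}{\partial a_y}+\sum_{x\notin A}\lambda_{yx}(G^{yx}-G),\qquad
\cL_R=\sum_{y\in R}\cL_y,\qquad\cL_B=\sum_{y\in B}\cL_y.
$$
Here $R$ and $B$ always refer to the state at which the operator is evaluated. The generator is $\cL=\cL_R+\cL_B$.

While $z$ is vacant, the total birth rate is bounded below by a positive number. Conditioning on the first birth, and using downward induction on $|A|$, we see that $F$ and $V$ are bounded and smooth in the ages, with bounded derivatives. This justifies the uses of Dynkin's formula below. We have
\begin{equation}\label{eq:harmonic}
\cL F=0,\qquad\cL V=-\mathbf 1\{z\notin A\}.
\end{equation}

Write $\partial_S=\sum_{y\in S}\partial/\partial a_y$, and define
\begin{align}
\cC G={}&\sum_{x\notin A}\ \sum_{y\in R,\,y'\in B}\lambda_{yx}\lambda_{y'x}\,(G^{yx}-G^{y'x})\nonumber\\
&+\sum_{x\notin A}\Big[\partial_Rf_x\sum_{y'\in B}q(y',x)(G^{y'x}-G)-\partial_Bf_x\sum_{y\in R}q(y,x)(G^{yx}-G)\Big].\label{eq:C}
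\end{align}
The first line is the contribution of ties, and the second is that of screening. By~\eqref{eq:network} and $f_x\ge m$, the second line has absolute value at most
\begin{equation}\label{eq:screen}
\frac16\sum_{x\notin A}\lambda_x^R\lambda_x^B\max_{y\in A}|G^{yx}-G|.
\end{equation}

\begin{lemma}\label{lem:comm}
Starting from any marked and colored state,
$$
\cL_RF=\E\int_0^\tau\cC F\,dt,\qquad\qquad\cL_RV=-\pi_\xi(R)+\E\int_0^\tau\cC V\,dt.
$$
\end{lemma}
\begin{proof}
We first check that $\cL_R\cL_B-\cL_B\cL_R=\cC$. Split $\cL_R=\partial_R+\cJ_R$ and $\cL_B=\partial_B+\cJ_B$ into aging and births. The two derivatives commute. A blue birth does not change the red set, so
$$
\partial_R\cJ_BG-\cJ_B\partial_RG=\sum_{x\notin A}\partial_Rf_x\sum_{y'\in B}q(y',x)(G^{y'x}-G).
$$
The same holds with the colors exchanged, and this gives the second line of~\eqref{eq:C}.

A red birth at $x$ removes the possible blue births at $x$. It leaves the other blue births and their rates unchanged, because it does not change the ages. So a red birth $e=(y,x)$ and a blue birth $e'=(y',x')$ contribute to $\cJ_R\cJ_BG$ the amount
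$$
\lambda_e\lambda_{e'}(G^{ee'}-G^e-G^{e'}+G)\quad\text{if }x\ne x',\qquad\qquad
-\lambda_e\lambda_{e'}(G^{e'}-G)\quad\text{if }x=x'.
$$
The first amount is symmetric in $e$ and $e'$. Hence $\cJ_R\cJ_BG-\cJ_B\cJ_RG$ is the first line of~\eqref{eq:C}.

It follows that $\cL\cL_RG=\cL_R\cL G-\cC G$. For $G=F$ or $G=V$, the function $\cL_RG$ vanishes once $z$ is occupied. Dynkin's formula thus gives
$$
\cL_RG=\E\int_0^\tau(\cC G-\cL_R\cL G)\,dt.
$$
By~\eqref{eq:harmonic}, $\cL_R\cL F=0$, and $\cL_R\cL V=\lambda_z^R$ while $z$ is vacant. Finally, $\E\int_0^\tau\lambda_z^{R_t}dt$ is the probability that $z$ is born red, which is $\pi_\xi(R)$.
\end{proof}

In the second identity we assume that $z\notin R$ at the start. This will always be the case.

\subsection{Adding one vertex}

\begin{proof}[Proof of Proposition~\ref{pro:key}]
Fix $x$ and a mark $v\in[0,1]$. If $x\notin A$, let $\bar w$ extend $w$ by $\bar w(x)=v$, and put
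$$
H(\xi,w)=F(\xi^x,\bar w)-F(\xi,w).
$$
If $x\in A$, put $H=0$. Then $H$ vanishes at time $\sigma_x$. For $w\equiv0$ and $v=1$ we have $H=I_x$.

Suppose that $x\notin A$. The dynamics at $\xi^x$ differ from those at $\xi$ only in that $\cL_x$ is added and births at $x$ are removed. Therefore
$$
\cL H=\big((\cL-\cL_x)F\big)(\xi^x,\bar w)-(\cL F)(\xi,w)+\sum_{y\in A}\lambda_{yx}\big(F^{yx}-F(\xi^x,\bar w)\big).
$$
Using~\eqref{eq:harmonic} and the linearity of $F$ in the marks, we obtain
\begin{equation}\label{eq:seed}
-\cL H=(\cL_xF)(\xi^x,\bar w)+I_x(\xi)\sum_{y\in A}\lambda_{yx}\big(v-w(y)\big).
\end{equation}

We claim that, for all states, vacant vertices and marks,
\begin{equation}\label{eq:claim}
|H(\xi,w)|\le2I_x(\xi).
\end{equation}
We use downward induction on $|A|$. There is nothing to prove if $A=\Omega$, so assume~\eqref{eq:claim} whenever $|A|>n$.

Consider a colored state with $|A|>n$. By~\eqref{eq:screen} and the induction hypothesis, the screening part of $\cC F$ is at most $\frac13\sum_x\lambda_x^R\lambda_x^BI_x$ in absolute value. In the tie part,
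$$
F^{yx}-F^{y'x}=I_x\,\big(w(y)-w(y')\big).
$$
So the tie part is at most $\sum_x\lambda_x^R\lambda_x^BI_x$ in absolute value, and it equals this sum when $w=\mathbf 1_R$. The relation $w=\mathbf 1_R$ is preserved by the dynamics. Lemma~\ref{lem:comm} now gives
$$
|\cL_RF|\le\tfrac43\,\cT I\quad\text{for all }w,\qquad\qquad\cL_RF\ge\tfrac23\,\cT I\quad\text{for }w=\mathbf 1_R.
$$
For a state $\xi$ with $|A|\ge n$, apply these bounds at $\xi^x$ with $R=\{x\}$. By~\eqref{eq:seed},
\begin{equation}\label{eq:two}
|\cL H|\le\tfrac43\,\cT I(\xi^x,\{x\})+\lambda_xI_x,\qquad\quad
-\cL I_x\ge\tfrac23\,\cT I(\xi^x,\{x\})+\lambda_xI_x.
\end{equation}
Thus $|\cL H|\le-2\cL I_x$. Dynkin's formula up to $\sigma_x$ gives~\eqref{eq:claim} for $|A|=n$, which completes the induction.

The second inequality of~\eqref{eq:two} therefore holds in every state. Integrating it up to $\sigma_x$ proves (i), and integrating it up to $s\wedge\sigma_x$ proves (ii).

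Part (iii) is trivial if $z\in A$. It is also immediate if $x=z$, since then $D_z=V$ and $I_z=1$. Otherwise, the computation leading to~\eqref{eq:seed}, with $V$ in place of $F$, gives $\cL D_x=(\cL_xV)(\xi^x)$ before time $\sigma_x$. Hence
$$
D_x(\xi)=-\E_\xi\int_0^{\sigma_x}(\cL_xV)\big((\xi_s)^x\big)\,ds.
$$
The function $V$ does not depend on marks or colors, so the tie part of $\cC V$ vanishes. By~\eqref{eq:screen} and Lemma~\ref{lem:comm},
$$
\big|(\cL_xV)(\xi^x)+I_x(\xi)\big|\le\tfrac16\,\cT|D|(\xi^x,\{x\}).
$$
Integrating this bound proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:aging}}\label{sec:proof}

\subsection{Proof overview}

We approximate the process at scale $L$ by a network whose edges have length at most $\ell=L^{1/4}$. Proposition~\ref{pro:key} then has two consequences. A vertex has little influence on $\tau$ unless it is an ancestor of $z$, and this gives concentration. Also, adding one vertex can delay $z$ by at most $C\ell$ on average, however many descendants that vertex has.

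Subadditivity requires comparing a whole aggregate with a single vertex. We reduce this to two applications of the one-vertex estimate, by attaching to the lattice an auxiliary path that plants a seed at an almost deterministic time.

Throughout this section $L$ is large, and constants do not depend on it.

\subsection{Finite approximation}

Let $\Omega_0=[-L^2,L^2]^d\cap\Z^d$, with weights $q(y,x)=q(x-y)\mathbf 1\{|x-y|\le\ell\}$. To define $f_x$, apply $f$ to the ages of the vertices of $\Omega_0$ within distance $\ell$ of $x$, setting the other ages to zero. Then average over a random shift of the retained ages, using a smooth density supported on shifts with all coordinates in $(0,L^{-2d-3})$. By~\eqref{eq:lip}, this is a network. Parts (i) and (ii) of Lemma~\ref{lem:apriori} hold for it, with the same proofs.

\begin{lemma}\label{lem:couple}
Let $|y|,|z|\le L$. The network and the original process, both started from $\{y\}$, can be coupled so that they agree until $z$ is reached, except with probability $C/L$. In particular,
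$$
\big|V(\{y\})-\E T_{z-y}\big|\le CL^{1/2}.
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:apriori}(i) and (ii), except with probability $e^{-cL}$, the network reaches $z$ by time $CL$, and all generations up to that time are below $L^{3/2}$. It then stays inside $[-L^2/2,L^2/2]^d$.

The moment assumption gives $\sum_{|v|>\ell}q(v)\le CL^{-2d-3}$. Before time $CL$, all ages are at most $CL$, so by~\eqref{eq:lip} the value of $f$ is changed by at most $CL^{-2d-2}$. While the two processes agree and stay in the smaller box, the sum of the differences between their birth rates is therefore at most $C|\Omega_0|L^{-2d-2}\le CL^{-2}$. This gives the coupling. Both hitting times have second moment at most $CL^2$, so the last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

We may attach to $\Omega_0$ a \emph{corridor}. This is a directed path
$$
o_0\to o_1\to\dots\to o_n\to x,
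$$
where the $o_i$ are new vertices, $n\le CL$, and $x$ is a lattice vertex with $|x|\le L$. Its edges have weight one, and $f_{o_i}\equiv m$. The ages of the $o_i$ affect no rate, so~\eqref{eq:network} still holds. No edge leads from $\Omega_0$ into the corridor.

From now on $|z|\le L$, and we consider only states that contain $o_0$ or a lattice vertex of norm at most $L$. For these states,
\begin{equation}\label{eq:tail}
\PR_\xi(\tau>s)\le e^{CL-cs}.
\end{equation}

\subsection{The influence of one vertex}

\begin{lemma}\label{lem:influence}
For every such state and every vacant vertex $y$,
\begin{equation}\label{eq:any}
-C\ell\le D_y\le C\ell+CL\,I_y^{1/2}.
\end{equation}
If moreover $\lambda_y>0$, then
\begin{equation}\label{eq:exposed}
|D_y|\le C\ell\,I_y^{1-1/\ell}.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:tail}, $\cK1\le CL^{2d+2}$. H\"older's inequality and Proposition~\ref{pro:key}(i) give, for large $L$,
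\begin{equation}\label{eq:holder}
\cK\big(I^{1-1/\ell}\big)\le(\cK I)^{1-1/\ell}(\cK1)^{1/\ell}\le3\,I^{1-1/\ell}.
\end{equation}
Put $W_y=\E_\xi\int_0^{\sigma_y}I_y(\xi_s)\,ds$. By Proposition~\ref{pro:key}(ii),
\begin{equation}\label{eq:W}
0\le W_y\le\int_0^\infty\min\big\{I_y,\PR_\xi(\sigma_y>s)\big\}\,ds.
\end{equation}

If $\lambda_y>0$, then either $y$ is within distance $\ell$ of an occupied lattice vertex, or a corridor edge leads to $y$ from an occupied vertex. In both cases $\PR_\xi(\sigma_y>s)\le e^{C\ell-cs}$. Hence, for a constant $C_1$,
$$
W_y\le I_y^{1-1/\ell}\int_0^\infty e^{C-cs/\ell}\,ds\le C_1\ell\,I_y^{1-1/\ell}.
$$
We now prove~\eqref{eq:exposed} with constant $2C_1$, by downward induction on $|A|$. The induction hypothesis and~\eqref{eq:holder} give
\begin{equation}\label{eq:KD}
\tfrac16(\cK|D|)_y\le C_1\ell\,I_y^{1-1/\ell}.
\end{equation}
Proposition~\ref{pro:key}(iii) then yields $|D_y|\le2C_1\ell I_y^{1-1/\ell}$, as required.

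Once~\eqref{eq:exposed} is known,~\eqref{eq:KD} holds for every vacant $y$, so $|D_y-W_y|\le C_1\ell$. By~\eqref{eq:tail} and~\eqref{eq:W}, $0\le W_y\le CLI_y^{1/2}$. This proves~\eqref{eq:any}.
\end{proof}

\subsection{Concentration and subadditivity}

\begin{lemma}\label{lem:var}
For the network started from $\{0\}$, we have $\Var\tau\le C\ell^2L=CL^{3/2}$.
\end{lemma}
\begin{proof}
The martingale $t\wedge\tau+V(\xi_t)$ ends at the value $\tau$. It has finite variation, and jumps by $-D_y$ when $y$ joins. By~\eqref{eq:exposed}, and since $2-2/\ell\ge1$,
$$
\Var\tau=\E\int_0^\tau\sum_y\lambda_yD_y^2\,dt\le C\ell^2\,\E\int_0^\tau\sum_y\lambda_yI_y\,dt.
$$
Given the past at the birth of $y$, the probability that $y$ is $z$ or an ancestor of $z$ is $I_y$. So the last expectation equals $\E N$, where $N$ is the generation of $z$. By Lemma~\ref{lem:apriori}(ii),
$$
\PR(N\ge n)\le\PR(\tau>\epsilon n)+\frac{(M\|q\|\epsilon n)^n}{n!}.
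$$
Taking $\epsilon$ small and using~\eqref{eq:tail}, we obtain $\E N\le CL$.
\end{proof}

\begin{lemma}\label{lem:subadd}
For the original process and all $x,y\in\Z^d$,
$$
\E T_{x+y}\le\E T_x+\E T_y+C(|x|+|y|)^{0.9}.
$$
\end{lemma}
\begin{proof}
Put $z=x+y$ and $L=|x|+|y|$. We may assume that $x,y,z$ are nonzero and that $L$ is large. Let $\tau_x$ be the time at which the network started from $\{0\}$ reaches $x$. Attach a corridor ending at $x$, with
$$
n=\big\lceil m(\E\tau_x+L^{0.9})\big\rceil.
$$
All initial ages below are zero.

Start from $\{0,o_0\}$, and let $S$ be the time at which $o_n$ joins. It has mean $n/m$ and variance at most $CL$. Until time $S$, the lattice part evolves as if started from $\{0\}$, independently of the corridor. The target can descend from $o_0$ only if $x$ is still vacant at time $S$. Lemma~\ref{lem:var}, applied with target $x$, and Chebyshev's inequality give
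$$
I_{o_0}(\{0\})\le\PR(\tau_x>S)\le CL^{3/2}/L^{1.8}=CL^{-0.3}.
$$

Now use~\eqref{eq:any} twice. Its upper bound, for adding $o_0$ to $\{0\}$, gives
$$
V(\{0\})\le V(\{0,o_0\})+CL^{0.85}.
$$
Its lower bound, for adding $0$ to $\{o_0\}$, gives
$$
V(\{0,o_0\})\le V(\{o_0\})+C\ell.
$$
Started from $\{o_0\}$, the process leaves the lattice empty until $x$ joins, so
$$
V(\{o_0\})\le\frac{n+1}m+V(\{x\}).
$$
Together these give $V(\{0\})\le\E\tau_x+V(\{x\})+CL^{0.9}$. Lemma~\ref{lem:couple} transfers this to the original process.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:aging}]
By Lemma~\ref{lem:subadd}, the sequence $2^{-k}\E T_{2^kv}$ is nonincreasing up to summable errors. It therefore converges to a limit $\nu(v)$, and the same lemma shows that $\nu$ is subadditive. By Lemmas~\ref{lem:couple} and~\ref{lem:var},
$$
\PR\big(|T_z-\E T_z|\ge|z|^{0.9}\big)\le C|z|^{-0.3}.
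$$
This is summable along $z=2^kv$ for $v\neq0$. Hence $2^{-k}T_{2^kv}\to\nu(v)$ almost surely, and Lemma~\ref{lem:shape} applies.
\end{proof}

\section{From \mdla{} to growth with aging}\label{sec:mdla}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the walk $X$ from $x$, and let $\zeta$ be an independent exponential time of rate $\gamma$. A \emph{contact with $y$} occurs whenever $X$ jumps to $y$, and also at the additional rate $(q-p)(y-X_s)$. The total rate of contacts with $y$ is $q(y-X_s)$. Let $\zeta_y$ be the time of the first one, and define
$$
u(x;a)=\PR_x\big(\zeta_y>a_y\wedge\zeta\ \text{ for all }y\ne x\big).
$$
If we set $\rho=0$ on $A$, then~\eqref{eq:rho} reads
$$
\partial_t\rho(x)=\sum_yp(y-x)\big(\rho(y)-\rho(x)\big)-\rho(x)\sum_{y\in A}(q-p)(y-x)+\gamma\big(\mu-\rho(x)\big).
$$
By the Feynman--Kac formula, $\rho_t(x)=\mu u(x;a)$ for vacant $x$, where $a$ is the age configuration at time $t$. By Lemma~\ref{lem:poisson}, the aggregate is therefore a growth with aging, with $f=\mu u(0;\cdot)\le\mu$.

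Contacts with all vertices together occur at rate $\|q\|$. Requiring $\zeta$ to precede all of them gives
$$
f\ge m:=\frac{\mu\gamma}{\gamma+\|q\|}.
$$
If one age, at a vertex $y\ne0$, is raised from $a_y$ to $a_y'$, then $u(0;a)$ changes by at most
$$
\PR\big(a_y<\zeta_y\le a_y'\wedge\zeta\big)\le\int_{a_y}^{a'_y}e^{-\gamma s}\,\E\,q(y-X_s)\,ds\le\Lambda q(y)(a'_y-a_y),
$$
by~\eqref{eq:Lambda} and symmetry. Thus~\eqref{eq:lip} holds as soon as $\mu\Lambda\le m^2/12$, which is the assumption on $\mu$. Theorem~\ref{thm:aging} completes the proof.
\end{proof}

\begin{proof}[Verification of Remark~\ref{rmk:examples}]
In both cases $q\geq p$, and the moment assumption holds. It remains to check~\eqref{eq:Lambda}.

In case (a), among $n$ steps that sum to $x$, one has length at least $|x|/n$. Hence, for $x\neq0$,
$$
p^{*n}(x)\le n\max_{|y|\ge|x|/n}p(y)\le Cn^{\beta+1}p(x).
$$
Averaging over the Poisson number of steps gives $\E\,p(x+X_s)\le C(1+s)^{\beta+1}p(x)$. This implies~\eqref{eq:Lambda} for every $\gamma>0$.

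In case (b), $q(x+v)\le Ce^{\alpha|v|}q(x)$ for $x\ne0$. Since $|X_s|$ is at most the number of steps, $\E e^{\alpha|X_s|}\le e^{s(e^\alpha-1)}\le e^{\gamma s}$, and~\eqref{eq:Lambda} follows.
\end{proof}

\end{document}
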